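\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\lp}{\mbox{\textsc{lp}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Additive error bounds for common variants of bin packing:\\
Cardinality constraints and rejection\\ do not change the order of the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bin packing with cardinality constraints and bin packing with rejection, for which Epstein and Levin gave asymptotic fully polynomial time approximation schemes (AFPTAS). For both problems, and for their common generalization, we show that the worst additive integrality gap of the configuration LP is within constants of the gap of classic bin packing, for the same bound on the LP value. This also holds separately for every cardinality bound $k\geq3$. The proof is a deterministic polynomial time reduction, so every additive guarantee relative to the LP carries over from the classic problem. In particular, we obtain a deterministic algorithm of cost $\opt+O(\log\opt)$. The previous additive bounds were $O(\log k\log n)$ for cardinality constraints and $O(\log^2\opt)$ for rejection. We also obtain an AFPTAS with additive term $O(\log\frac1\eps)$ and running time nearly linear in $n$. Our method repeatedly halves each configuration in both size and cardinality. Every level of this decomposition is a separate problem with three items per bin, and the price of an error decreases geometrically with the level.
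\end{abstract}

\section{Introduction}

In classic bin packing, $n$ items of rational sizes $1\geq s_1\geq\cdots\geq s_n>0$ have to be placed in as few unit bins as possible. We consider two well-studied extensions.

In {\sc bin packing with cardinality constraints} (BPCC), which goes back to Krause, Shen and Schwetman \cite{KSS}, no bin may receive more than $k$ items. The integer $k\ge1$ is part of the input, and items of size zero are allowed. In {\sc bin packing with rejection} (BPR), introduced by D\'osa and He \cite{DH}, item $i$ may be left unpacked for a penalty $r_i>0$. The cost of a solution is then the number of bins plus the penalties paid. We write BPCCR for the problem with both features. It contains BPCC (take infinite penalties) and BPR (take $k\geq1/s_n$).

A {\it configuration} is a multiset $C$ of at most $k$ items whose total size is at most 1. Let $n(i,C)$ be the multiplicity of item $i$ in $C$. The {\it configuration LP} is
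\begin{equation}\label{lp}
\min\Big\{\sum_C x_C+\sum_i r_iz_i\ :\ \sum_C n(i,C)x_C+z_i\geq1\ \ \forall i,\quad x,z\geq0\Big\},
\end{equation}
with $z=0$ when rejection is not allowed. We denote its value by \lp\ and the cost of an optimal solution by \opt. The {\it gap} of a class of instances is the function
$$G(\lambda)=\sup\{\opt-\lp:\ \mbox{instances of the class with }\lp\leq\lambda\}.$$
An AFPTAS finds a solution of cost at most $(1+\eps)\opt+f(\eps)$ in time polynomial in the input length and in $1/\eps$. We call $f(\eps)$ its additive term. Logarithms are to base 2.

\medskip
\noindent{\bf Previous results.\ }
For the classic problem, the asymptotic scheme of Fernandez de la Vega and Lueker \cite{FL} was followed by the additive bound $O(\log^2\opt)$ of Karmarkar and Karp \cite{KK}. Using discrepancy theory, Rothvoss \cite{R13} reduced the error to $O(\log\opt\log\log\opt)$, and Hoberg and Rothvoss \cite{HR} reduced it to $O(\log\opt)$. These three bounds hold relative to \lp.

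The gap was recently shown to be unbounded \cite{OAI}. Doron-Arad \cite{DA} proved a lower bound of $\Omega(\log^*\lambda)$, and the instances of \cite{Slot}, whose sizes lie in $(\frac14,\frac12)$, give $\Omega(\sqrt{\log\lambda/\log\log\lambda})$. Doron-Arad also reduced an arbitrary classic instance to one with three items per bin and LP value $O((\lp+1)^4)$, losing a constant factor in the gap. That reduction does not control the number of items in the bins that it returns.

Asymptotic schemes for BPCC and BPR were given in \cite{CKP} and \cite{Eps,BCH}, respectively. Epstein and Levin \cite{EL} designed an AFPTAS for each problem, with additive term $2^{O(\frac1\eps\log\frac1\eps)}$. Later, Eisenbrand, Kakimura, Rothvo\ss\ and Sanit\`a \cite{EKRS} proved the additive bound $O(\log k\log n)$ for BPCC, and Rothvoss \cite{R12} gave a randomized algorithm with error $O(\log^2\opt)$ for BPR. To our knowledge these are the best published bounds.

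\medskip
In this paper we show that neither extension changes the order of the gap. For every $\lambda\geq0$, the gaps satisfy
$$G_{\rm classic}(\lambda)\ \leq\ G_{\rm BPCCR}(\lambda)\ \leq\ 336\,G_{\rm classic}(\lambda)+338 .$$
The gap of BPCC with any fixed $k\geq3$ has the same order, and the gap of BPR exceeds the classic gap by at most 1 (Theorem \ref{thm:gap}). The argument $\lambda$ is the same on both sides, so the theorem also removes the fourth power from the comparison of gaps in \cite{DA}.

The proof is algorithmic (Theorem \ref{thm:main}). Any polynomial time algorithm that packs classic instances into $\lp+h(\lp)$ bins, for a nondecreasing $h$, yields one for BPCCR of cost $\lp+O(h(\lp)+1)$. Without any such subroutine, the same construction is a deterministic polynomial time algorithm of cost
$$\lp+O(\log(\lp+2)).$$
From it we derive an AFPTAS for BPCCR with additive term $O(\log\frac1\eps)$ and nearly linear running time (Theorem \ref{thm:afptas}).

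We do not determine the common order of these gaps, which lies between $\sqrt{\log\lambda/\log\log\lambda}$ and $\log\lambda$. Our results show that determining it for BPCC or BPR is equivalent to determining it for the classic problem.

Section \ref{sec:methods} describes the method. Section \ref{sec:cc} treats cardinality constraints, Section \ref{sec:rej} adds rejection and compares the gaps, and Section \ref{sec:afptas} presents the AFPTAS.

\section{Methods}\label{sec:methods}

When every bin has three items, the rounding of Karmarkar and Karp halves the fractional part of a solution at a constant cost. For general instances it pays this cost in every size class. The algorithms of \cite{R13,HR} avoid the extra factor by gluing small items into containers. Under a cardinality constraint, a container has both a size and a number of items, so a smaller container cannot always replace a larger one.

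We choose the containers so that this difficulty does not arise. After its largest item is removed, a configuration can be dealt alternately into two parts, each with at most half of the size and at most half of the items. This is the two-bin case of the round-robin argument that Epstein and Levin \cite{EL} apply to small items. Repeating it gives a binary tree. We use the same tree for all configurations, so that all parts on one level have the same cardinality and can be compared by size alone.

A level is described by weighted triples, each recording the sizes of a part and of its two pieces. The idea of describing a bin by triples of partial loads appears in \cite{DA}, where the triples form a path and all of them belong to one instance. Here every level is rounded separately. After $d$ halvings, the total weight of the triples has grown by a factor of $2^d$, which increases the rounding error by only $O(d)$. On the other hand, a unit of error is repaired with $O(2^{-d})$ of a bin, in both size and cardinality. The resulting series converges, and small items need no separate treatment.

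The rounding produces empty slots rather than a packing of particular items. The items to be rejected can therefore be chosen afterwards, by systematic sampling along the order of sizes.

\section{An algorithm for BPCC}\label{sec:cc}

A classic instance is {\it perfect of order $\mu$} if it has $3\mu$ items, all with sizes in $(\frac14,\frac12)$, and its three-element sets of size at most 1 can be weighted so that every item is covered with total weight exactly 1. Such an instance has $\lp=\mu$.

Throughout, $\A$ is an algorithm that packs every perfect instance of order $\mu$ into at most $\mu+h(\mu)$ bins. Here $h$ is nondecreasing and integer valued, with $h(0)=0$. We fix an integer $t\geq0$ and call $\A$ only on instances of order at most $t$. For $t=0$ it is never called.

We begin by solving the linear program. We keep the rejection variables for use in Section \ref{sec:rej}.

\begin{lemma}\label{lem:lp}
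In deterministic polynomial time one can find a feasible solution of (\ref{lp}) of value at most $\lp+2$, in which every configuration used has at most $\min\{k,n\}$ elements.
\end{lemma}
\begin{proof}
Suppose that $k>n$. In an optimal solution, delete the items of size at most $1/n$ from all configurations, and add one configuration containing each of them once. Every configuration now has at most $n$ elements. Hence replacing $k$ by $n$ increases the value by at most 1.

For $k\leq n$ we use the ellipsoid method with approximate separation \cite{KK}, as in \cite{EL}. The dual maximizes $\sum_i\alpha_i$ subject to $0\leq\alpha_i\leq r_i$ and $\sum_i n(i,C)\alpha_i\leq1$ for all $C$. Separating the last constraints is a knapsack problem with a cardinality bound, on $k$ copies of every item, and this problem has an FPTAS \cite{CKPP}. We obtain a primal solution of polynomial support within a factor of $1+1/n$ of the optimum, which is at most $n$.
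\end{proof}

\subsection{Rounding a system of triples}

A {\it system} $X$ assigns positive rational weights to finitely many rational triples $u\in[-1,1]^3$ satisfying $u_1+u_2+u_3\leq0$. It is {\it integral} if all weights are integers. Let $|X|$ be its total weight, and let $X^j(s)$ be the weight of the triples with $u_j\geq s$. A system $Y$ {\it approximates $X$ with error $g$} if
\begin{itemize}
\item $|Y|\leq|X|$;
\item $Y^j(s)\geq X^j(s)-g$ for $j=1,2,3$ and all real $s$;
\item every $j$th coordinate of a triple of $Y$ is the $j$th coordinate of some triple of $X$.
\end{itemize}
For example, discarding weight $g$ gives an approximation with error $g$. Errors add up: if $Y+Z$ approximates $X$ with error $g$, and $Z'$ approximates $Z$ with error $g'$, then $Y+Z'$ approximates $X$ with error $g+g'$. For an integer $1\leq i\leq|X|$, define the quantile
$$\tau_{j,i}=\max\{s:X^j(s)\geq i\}.$$
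It is the $j$th coordinate of a triple of $X$.

The next lemma is one iteration of the rounding of \cite{KK}.

\begin{lemma}\label{lem:kk}
For every system $X$ one can find an integral system $Y$ and a system $Z$ with $|Z|\leq|X|/2$, such that $Y+Z$ approximates $X$ with error $12$.
\end{lemma}
\begin{proof}
Discard weight less than 6, so that $|X|=6p$ for an integer $p$. If $p=0$ we are done. Otherwise, for each $j$, round every $j$th coordinate down to the nearest of $\tau_{j,6},\tau_{j,12},\ldots,\tau_{j,6p}$. This is possible because $\tau_{j,6p}$ is the smallest $j$th coordinate. Call the resulting system $\bar X$. If $X^j(s)\geq6i$ with $i\geq1$, then $\tau_{j,6i}\geq s$, and so $\bar X^j(s)\geq6i$. This step therefore has error at most 6.

Now regard the weights of the triples of $\bar X$ as nonnegative variables. Require that each of the at most $p$ values of each coordinate keeps its total weight. There are at most $3p$ equations, so a basic feasible solution has at most $3p$ positive variables. It has the same total weight and the same functions $\bar X^j$. Let $Y$ and $Z$ be its integral and fractional parts. Then $|Z|\leq3p$.
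\end{proof}

Once the fractional part is small enough, we pass it to $\A$. The encoding by integer scores follows \cite{DA}.

\begin{lemma}\label{lem:oracle}
If $|X|=\mu\leq t$ is an integer, then with at most one call to $\A$ one can find an integral system that approximates $X$ with error $14h(t)+1$.
\end{lemma}
\begin{proof}
Assume that $\mu\geq1$, and let $(\pi_1,\pi_2,\pi_3)=(1,2,-3)$. For $j=1,2,3$ and $1\leq i\leq\mu$, create an item $(j,i)$ of {\it kind} $j$, {\it score} $\pi_j$, {\it value} $\tau_{j,i}$ and size
$$\frac13+\frac1{100}\Big(\pi_j+\frac{\tau_{j,i}}4\Big)\in\Big(\frac14,\frac12\Big).$$
Scores are integers and values lie in $[-1,1]$, so three items that fit in a bin have total score at most 0. Three items have total score 0 exactly when their kinds are distinct. In that case they fit exactly when their total value is at most 0.

We check that the instance is perfect. For each $j$, divide $(0,\mu]$ into consecutive intervals, one for each triple of $X$, in nonincreasing order of $u_j$ and with lengths equal to the weights. Given $u$, pick a uniformly random point in its interval, and select item $(j,i)$ if this point lies in $(i-1,i]$. The triples with $j$th coordinate larger than $u_j$ then have weight less than $i$, so $\tau_{j,i}\leq u_j$. Doing this independently for $j=1,2,3$ distributes the weight of $u$ over three-element sets that fit in a bin. Every item is covered with total weight 1.

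Suppose that $\A$ returns $\mu+e$ nonempty bins, where $0\leq e\leq h(t)$. No bin has four items, so at most $3e$ bins have fewer than three. The total score of these bins is at most $12e$. All scores sum to 0, and hence at most $12e$ of the bins with three items have negative score. At least $\mu+e-15e=\mu-14e$ bins therefore contain one item of each kind.

Let $Y$ consist of the triples of values of these bins. Then $|Y|\le\mu$. Exactly $\lfloor X^j(s)\rfloor$ items of kind $j$ have value at least $s$, and at most $14e$ of them are missing from $Y$.
\end{proof}

\begin{corollary}\label{cor:round}
If $|X|\leq2^\rho(t+1)$ for an integer $\rho\geq0$, then with at most one call to $\A$ one can find an integral system that approximates $X$ with error $12\rho+14h(t)+2$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:kk} $\rho$ times, each time to the remaining system $Z$. The last remainder has weight at most $t+1$. Discard weight at most 1 to make its weight an integer not exceeding $t$, and apply Lemma \ref{lem:oracle}.
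\end{proof}

Apart from the call to $\A$, this takes time polynomial in $\rho$, $|X|$ and the encoding length of $X$. The weights remain short, since an iteration multiplies their common denominator by the determinant of a single $0/1$ matrix.

\subsection{Splitting the configurations}

Let $x$ assign nonnegative rational weights to configurations, and put $m=\sum_Cx_C$. View each configuration as a multiset of sizes, called its {\it entries}, and pad it with zeros so that it has exactly $k$ entries. We write $s(P)$ for the sum of a multiset $P$.

We define {\it levels} $0,1,\ldots,L$ with cardinalities $k=q_0>q_1>\cdots>q_L=1$. Suppose that $q_\ell\geq2$.
\begin{itemize}
\item If $q_\ell$ is even, $\ell\geq1$, and level $\ell-1$ is a peeling level, then $\ell$ is a {\it halving level}. We set $q_{\ell+1}=q_\ell/2$. Its first and second {\it successors} are both $\ell+1$.
\item Otherwise $\ell$ is a {\it peeling level}. We set $q_{\ell+1}=q_\ell-1$. Its first successor is $L$ and its second is $\ell+1$.\end{itemize}
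In both cases the cardinalities of the two successors sum to $q_\ell$.

For $\ell<L$, let $d_\ell$ be the number of halving levels before $\ell$, and put $\sigma_\ell=2^{-d_\ell}$. Then $q_\ell\leq\sigma_\ell k$. By parity, there are never three consecutive peeling levels, so at most three levels share a value of $d_\ell$. Consequently $L=O(\log k)$, and
\begin{equation}\label{sums}
\sum_{\ell<L}\sigma_\ell\leq6,\qquad\sum_{\ell<L}d_\ell\sigma_\ell\leq6 .
\end{equation}

Next we define a weighted family $\F_\ell$ of multisets with $q_\ell$ entries each. The family $\F_0$ consists of the padded configurations, with weights $x_C$. For $\ell<L$, every $P\in\F_\ell$ is sorted in nonincreasing order and split into two parts $P_1,P_2$. On a peeling level, $P_1$ is the first entry and $P_2$ is the rest. On a halving level, $P_1$ consists of the entries in odd positions and $P_2$ of those in even positions. The part $P_j$ inherits the weight of $P$ and joins the family of the $j$th successor of $\ell$. In this way, every entry of every configuration $C$ reaches $\F_L$ as a singleton of weight $x_C$.

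\begin{lemma}\label{lem:half}
For $\ell<L$, the family $\F_\ell$ has total weight $2^{d_\ell}m$, and $s(P)\leq\sigma_\ell$ for all $P\in\F_\ell$.
\end{lemma}
\begin{proof}
Both claims hold on level 0. A peeling level passes on the same total weight to the next level and does not increase any sum. A halving level doubles the total weight.

It remains to bound the parts of a member $P=\{a_1\geq\cdots\geq a_{2p}\}$ of a halving level $\ell$. It was obtained on level $\ell-1$ by removing an entry $a_0\geq a_1$. By induction, $a_0+s(P)\leq\sigma_{\ell-1}=\sigma_\ell$. Thus
$$2s(P_2)\leq2s(P_1)\leq\sum_{i=1}^p(a_{2i-2}+a_{2i-1})\leq\sigma_\ell .$$
\end{proof}

Let $\gamma_\ell(s)$ be the weight of the members of $\F_\ell$ whose sum is at least $s$. For $\ell<L$, let $X_\ell$ be the system in which every $P\in\F_\ell$ gives its weight to the triple $(s(P_1),s(P_2),-s(P))$. By construction, for $1\leq\ell'\leq L$,
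\begin{equation}\label{flow}
\gamma_{\ell'}(s)=\sum X_\ell^j(s),
\end{equation}
where the sum ranges over the pairs $(\ell,j)$, $j\in\{1,2\}$, for which $\ell'$ is the $j$th successor of $\ell$.

\subsection{Building the packing}

Let $\rho$ be the least nonnegative integer with $m\leq2^\rho(t+1)$. By Lemma \ref{lem:half} and Corollary \ref{cor:round}, for each $\ell<L$ we can find an integral system $Y_\ell$ that approximates $X_\ell$ with error
$$g_\ell=12(\rho+d_\ell)+14h(t)+2.$$
The algorithm does not need to know $h(t)$, since it can use the largest excess $e$ observed in the calls to $\A$.

We view each copy of a triple $(a,b,-c)$ of $Y_\ell$ as a {\it container} of level $\ell$ and capacity $c$. It has a first {\it compartment} of size $a$ and a second one of size $b$. The levels of these compartments are the first and second successors of $\ell$. We have $a,b\geq0$ and $a+b\leq c\leq\sigma_\ell$.

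On every level $\ell<L$ we make two corrections. First, we delete the $g_\ell$ containers of largest capacity, or all containers if there are fewer. The remaining ones are called {\it regular}. Second, we add $4g_\ell$ {\it spare} containers of capacity $\sigma_\ell$. Half of them have compartment sizes $(\sigma_\ell,0)$, and half have $(0,\sigma_\ell)$. Finally, we open $\lceil m\rceil$ bins and regard each as a compartment of level 0 and size 1.

\begin{lemma}\label{lem:count}
For every real $s$ the following hold.
\begin{enumerate}
\item[(i)] For $\ell<L$, at most $\gamma_\ell(s)$ regular containers of level $\ell$ have capacity at least $s$.
\item[(ii)] For $\ell\leq L$, at least $\gamma_\ell(s)$ compartments of level $\ell$ have size at least $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the error bound to the third coordinate, at a point slightly above $-s$. It shows that at least $|X_\ell|-\gamma_\ell(s)-g_\ell$ triples of $Y_\ell$ have capacity less than $s$. Since $|Y_\ell|\leq|X_\ell|$, at most $\gamma_\ell(s)+g_\ell$ have capacity at least $s$. Deleting the $g_\ell$ largest gives (i).

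For $j\in\{1,2\}$, at least $X_\ell^j(s)-2g_\ell$ regular containers of level $\ell$ have a $j$th compartment of size at least $s$. If $s\leq\sigma_\ell$, the spare containers provide at least $2g_\ell$ more. If $s>\sigma_\ell$, then $X_\ell^j(s)=0$. In either case there are at least $X_\ell^j(s)$ such compartments. By (\ref{flow}), this proves (ii) on all positive levels. On level 0 it holds by the choice of $\lceil m\rceil$ bins.
\end{proof}

For every $\ell<L$ and every $i$, put the $i$th largest regular container of level $\ell$ into the $i$th largest compartment of level $\ell$. By Lemma \ref{lem:count}, it fits. Pack the spare containers into additional bins by Next Fit, in nonincreasing order of capacity. Their capacities are powers of $\frac12$, so every additional bin except the last is filled exactly. We call the compartments of level $L$ {\it slots}.

\begin{lemma}\label{lem:slots}
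The construction uses at most $m+288\rho+336h(t)+338$ bins. For every $i$, the number of slots of size at least $s_i$ is at least
\begin{equation}\label{slots}
\sum_{i'\leq i}\ \sum_Cn(i',C)x_C .
\end{equation}
If every slot receives at most one item, no larger than the slot, then every bin has at most $k$ items, of total size at most $1$.
\end{lemma}
\begin{proof}
By (\ref{sums}), the number of bins is at most
$$m+2+4\sum_{\ell<L}g_\ell\sigma_\ell\ \leq\ m+2+24\,(12\rho+14h(t)+2)+288,$$
which is the stated bound. Since all entries reach $\F_L$, the quantity (\ref{slots}) is at most $\gamma_L(s_i)$. The second claim thus follows from Lemma \ref{lem:count}(ii).

By downward induction on $\ell$, a compartment or container of level $\ell$ holds at most $q_\ell$ items, whose total size is at most its size or capacity. Indeed, the cardinalities of the two successors sum to $q_\ell$, and the two compartment sizes sum to at most the capacity. The first $\lceil m\rceil$ bins are therefore feasible. A spare container of level $\ell$ holds at most $\sigma_\ell k$ items, of total size at most $\sigma_\ell$. The capacities in an additional bin sum to at most 1, so these bins are feasible too.
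\end{proof}

For BPCC, we replace $k$ by $\min\{k,n\}$ and take $x$ from Lemma \ref{lem:lp}. Then (\ref{slots}) is at least $i$, so item $i$ fits into the $i$th largest slot. Each configuration contributes at most $k$ members to a family, and $|X_\ell|\leq km$, so the construction takes polynomial time. We have proved the following.

\begin{theorem}\label{thm:cc}
For every integer $t\geq0$, an instance of BPCC can be packed into at most
$$\lp+336h(t)+288\max\Big\{0,\Big\lceil\log\frac{\lp+2}{t+1}\Big\rceil\Big\}+340$$
bins, in deterministic polynomial time with $O(\log k)$ calls to $\A$ on instances of order at most $t$.
\end{theorem}

\section{An algorithm for BPR and BPCCR}\label{sec:rej}

Let $(x,z)$ be a feasible solution of (\ref{lp}), where we may assume that $z_i\leq1$ for all $i$. Put $B_i=\sum_{i'\leq i}(1-z_{i'})$ and $B_0=0$.

\begin{lemma}\label{lem:reject}
In polynomial time one can find a set $S$ of items such that $\sum_{i\notin S}r_i\leq\sum_ir_iz_i$, and $|S\cap\{1,\ldots,i\}|\leq\lceil B_i\rceil$ for every $i$.
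\end{lemma}
\begin{proof}
For $\theta\in[0,1)$, let $S_\theta=\{i:\lfloor B_i+\theta\rfloor>\lfloor B_{i-1}+\theta\rfloor\}$. This set contains exactly $\lfloor B_i+\theta\rfloor\leq\lceil B_i\rceil$ of the first $i$ items. For uniformly random $\theta$, item $i$ lies outside $S_\theta$ with probability $z_i$. Hence some $S_\theta$ satisfies the bound on the penalties. There are at most $n+1$ different sets $S_\theta$, and we try them all.
\end{proof}

We reject the items outside $S$ and apply Lemma \ref{lem:slots} to $x$. By feasibility, (\ref{slots}) is at least $B_i$. A number of slots is an integer, so at least $\lceil B_i\rceil$ slots have size at least $s_i$. It follows that the $j$th item of $S$ fits into the $j$th largest slot, for every $j$. The solution has cost at most
\begin{equation}\label{cost}
\sum_Cx_C+\sum_ir_iz_i+288\rho+336h(t)+338 .
\end{equation}

Take $(x,z)$ from Lemma \ref{lem:lp}, again with $k$ replaced by $\min\{k,n\}$, so that $m\leq\lp+2$. For $t=0$ we have $\rho\leq\lceil\log(\lp+2)\rceil$. For $t=\max\{0,\lfloor m\rfloor-2\}$ we have $t\leq\lfloor\lp\rfloor$ and $\rho\leq2$. These two choices give the two parts of our main theorem.

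\begin{theorem}\label{thm:main}
The following hold for BPCCR, and hence for BPCC and BPR.
\begin{enumerate}
\item[(a)] A solution of cost at most $\lp+288\lceil\log(\lp+2)\rceil+340$ can be found in deterministic polynomial time.
\item[(b)] A solution of cost at most $\lp+336h(\lfloor\lp\rfloor)+916$ can be found in deterministic polynomial time with $O(\log k)$ calls to $\A$.
\end{enumerate}
\end{theorem}

We now compare the gaps. Let $H(\lambda)$ be the largest value of $\opt-\mu$ over perfect instances of order $\mu\leq\lambda$, with $H(\lambda)=0$ for $\lambda<1$.

\begin{theorem}\label{thm:gap}
Let $G$ be the gap of any of the following problems: classic bin packing, BPCC, BPCC with a fixed $k\geq3$, BPR, and BPCCR. Then for every $\lambda\geq0$,
$$H(\lambda)\leq G(\lambda)\leq336H(\lambda)+338 .$$
Moreover, $G_{\rm classic}(\lambda)\leq G_{\rm BPR}(\lambda)\leq G_{\rm classic}(\lambda)+1$.
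\end{theorem}
\begin{proof}
Penalties of at least 1 change neither \opt\ nor \lp, and on a perfect instance the same is true of a cardinality bound $k\geq3$. This gives the lower bounds.

For the first upper bound, take an optimal solution $(x,z)$ of (\ref{lp}), let $t=\lfloor\lambda\rfloor$, and let $\A$ be an exact algorithm. Then $h(t)=H(\lambda)$ and $\rho=0$, and the bound follows from (\ref{cost}).

For BPR, take $(x,z)$ optimal and $S$ from Lemma \ref{lem:reject}. Put the first item of $S$, if any, in a bin of its own, and let $S'$ be the rest of $S$. If $i$ is the $j$th item of $S'$, then $j+1\leq\lceil B_i\rceil$. Hence the entries of size at least $s_i$ have total weight at least $j$ under $x$.

Lay out all entries along the positive half-line in nonincreasing order of size, giving each entry of $C$ an interval of length $x_C$. Independently for each entry, pick a uniformly random point in its interval. If this point lies in $(j-1,j]$ with $j\leq|S'|$, replace the entry by the $j$th item of $S'$. Otherwise delete the entry. No size increases, and every item of $S'$ is covered with expected weight 1. The classic instance $S'$ therefore has LP value at most $\sum_Cx_C\leq\lambda$, and it can be packed into at most $\sum_Cx_C+G_{\rm classic}(\lambda)$ bins. Adding the extra bin and the penalties proves the claim.
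\end{proof}

The first assertion of the theorem remains true if configurations may not repeat items. The value of that LP lies between \lp\ and \opt, and it equals $\mu$ on a perfect instance of order $\mu$.

\section{A faster AFPTAS for BPCCR}\label{sec:afptas}

For every constant $c$ and all $y\geq0$, we have $c\log(y+2)\leq\eps y+O(\log\frac1\eps)$. The algorithm of Theorem \ref{thm:main}(a) therefore already has cost at most
\begin{equation}\label{eps}
(1+\eps)\lp+O(\log\tfrac1\eps).
\end{equation}
We now show that it suffices to run it on an instance whose number of items is polynomial in $1/\eps$ and $\log n$.

We assume that $k\leq n$ and $r_i\leq1$, which does not affect \opt. (A rejected item whose penalty was reduced to 1 can be given its own bin.) We also assume that $1/\eps$ is an integer with $10\leq1/\eps\leq n$, since for $1/\eps>n$ we can run the algorithm directly. Let $\Lambda\leq\opt$ be the LP value of this instance.

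Define the {\it load} of item $i$ as $w_i=s_i+1/k$. We use three elementary facts.
\begin{itemize}
\item Every configuration has load at most 2.
\item Next Fit packs items of total load $W$ into at most $2W+1$ bins, because any two consecutive bins have total load larger than 1.
\item In (\ref{lp}), one unit of item $i$ can be covered at cost at most $2w_i$, using the configuration with as many copies of $i$ as possible.
\end{itemize}
Items of equal size and penalty form a {\it type}. Since configurations are multisets, averaging over identical items shows that the constraints of a type can be replaced by their sum.

\medskip\noindent{\bf Rounding the penalties.}
Reject all items with $r_i<\eps w_i$. Compared with an optimal LP solution $(x,z)$, this costs an additional amount of at most $\eps\sum_iw_i(1-z_i)\leq2\eps\Lambda$. The remaining items have total load at most $\Lambda/\eps$, because the values $\alpha_i=\eps w_i$ on these items form a feasible dual solution.

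The remaining penalties lie in $[n^{-2},1]$. Round each up to a number $j\eps2^{-p}$, with integers $p\geq0$ and $1/\eps\leq j\leq2/\eps$. This loses a factor of at most $1+\eps$ and leaves $O(\eps^{-1}\log n)$ distinct penalties.

\medskip\noindent{\bf Rounding the sizes.}
Classify the items by their rounded penalty and by $\lfloor\log w_i\rfloor$, and apply linear grouping \cite{FL} to each class. Specifically, in a class of $N$ items, form $\eps^{-2}$ groups of $\lfloor\eps^2N\rfloor$ consecutive items, starting with the largest. Fewer than $\eps^{-2}$ items are left over, and they stay unchanged. Set the first group aside, and round the sizes in every other group up to the largest size in that group.

The LP value does not increase, as each rounded group can replace its predecessor. The items set aside have total load at most $2\eps^2\cdot\Lambda/\eps$, so they need at most $4\eps\Lambda+1$ bins. The number of types is now at most an integer $T=O(\eps^{-3}\log^2n)$, which we choose to be at least $1/\eps$. Loads have at most doubled, so every penalty is at least $\eps/2$ times the current load.

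\medskip\noindent{\bf Reducing the cardinality bound.}
Let $\delta=\eps/T$ and $U=\lfloor\eps\delta k\rfloor$. If $U=0$, we skip this step and put $k'=k$. Otherwise let $k'=\lfloor k/U\rfloor$, so that
$$\frac1{\eps\delta}\leq k'\leq\frac2{\eps\delta}.$$
A {\it bundle} of a type of size $s$ consists of $\min\{U,\lceil\delta/s\rceil\}$ items, or of $U$ items if $s=0$. Every bundle has size at most 1, and it has $U$ items or size at least $\delta$. An incomplete bundle has load at most $\delta+U/k\leq2\delta$.

Form as many bundles as possible. The items left over have total load at most $2\delta T=2\eps$ and fit in one bin. Treat each bundle as a single item, whose size and penalty are the sums over its members, and use the cardinality bound $k'$. A solution of the new instance is feasible for the old one. The new load of a bundle is at most twice the total load of its members, because $1/k'\leq2U/k$ and $1/k'\leq\delta$.

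To bound the new LP value, take an old configuration and form as many bundles as possible from its entries. The unused entries have load at most $2\eps$. At most $k'$ of the bundles have $U$ members, and at most $1/\delta$ have fewer. If there are more than $k'$ bundles, remove the smallest until $k'$ remain. At most $1/\delta$ are removed. Each has size at most $1/k'\leq\eps\delta$, and hence old load at most $2\eps\delta$.

We obtain a new configuration while losing entries of old load at most $4\eps$. By the third fact above, the corresponding fractional bundles can be covered in the new LP at cost at most $16\eps$. Fractional rejections carry over at the same cost. The LP value thus grows by a factor of at most $1+16\eps$.

\medskip\noindent{\bf Reducing the number of items.}
Let the current instance have $N'$ items and LP value $\Lambda'$. We may assume that $N'>0$. Every penalty is at least $\eps/(4k')$, so this constant is a feasible dual solution, and $\Lambda'\geq\eps N'/(4k')$. Put
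$$Q=\Big\lceil\frac{\eps^2N'}{k'T}\Big\rceil,\qquad\mbox{so that}\qquad(Q-1)T\leq4\eps\Lambda'.$$
Divide the items into $Q$ identical instances, leaving at most $Q-1$ items of each type. Each item left over gets its own bin.

Each of the identical instances has at most $k'T/\eps^2$ items and LP value at most $\Lambda'/Q$. Solve one of them by Theorem \ref{thm:main}(a), and repeat its solution $Q$ times. By (\ref{eps}), these solutions cost at most
$$(1+\eps)\Lambda'+Q\cdot O(\log\tfrac1\eps)\ \leq\ (1+O(\eps))\Lambda'+O(\log\tfrac1\eps),$$
where we used $(Q-1)\log\frac1\eps\leq(Q-1)T\leq4\eps\Lambda'$.

Together, the four steps give a solution of cost at most $(1+O(\eps))\Lambda+O(\log\frac1\eps)$. Outside the single run on the small instance, they only sort, classify and scan the items. Dividing $\eps$ by a suitable constant, we obtain our last result.

\begin{theorem}\label{thm:afptas}
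BPCCR, and hence each of BPCC and BPR, has a deterministic AFPTAS of cost at most $(1+\eps)\opt+O(\log\frac1\eps)$ for $0<\eps\leq\frac12$. It uses $O(n\log n)$ arithmetic operations, plus time polynomial in $1/\eps$, $\log n$ and the largest encoding length of an input number.
\end{theorem}

\end{document}
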